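\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Per}{\operatorname{Per}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbN}{\mathbb N}
\newcommand{\eps}{\varepsilon}

\title[Renormalization and monotonicity of periods]{Renormalization of concave unimodal maps and monotonicity of the route to chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that period doubling renormalization preserves an order on the inverse branches of concave unimodal maps with non-positive Schwarzian derivative. As an application, we prove that for every such map $f$ the set of periods of $af$ increases with $a$, and that the transition to positive entropy occurs at a single parameter.
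\end{abstract}
\maketitle

\section{Introduction}

The bifurcation diagram of the logistic family reads from left to right: periods double, the doublings accumulate at one parameter, and the remaining periods then appear in the Sharkovskii order, never to be lost again. Numerical experiments, starting with those of Metropolis, Stein and Stein \cite{MSS}, show the same picture in many families
$$f_a(x)=af(x),\qquad a\in(0,1],$$
where $f$ is a unimodal self-map of $[0,1]$. That every stage of this route is visited follows from the Intermediate Value Theorem. The difficulty is to show that the family never turns back, and this is the subject of the present paper.

For the logistic family, the whole kneading sequence is monotone in $a$, and so are the set of periods $\Per(f_a)$ and the topological entropy $h(f_a)$; see \cite{MT,Ts}. These proofs use complex analysis. The same is true of the extensions to the sine family \cite{RvS} and to the holomorphic families studied by Levin, Shen and van Strien \cite{LSvS}. Very recently, Smania \cite{Sm} proved monotonicity for $|x|^\ell+c$ with any real $\ell>1$ by a long real induction. Skew tent maps were treated earlier by Misiurewicz and Visinescu \cite{MV}.

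For a general $f$, monotonicity fails. Nusse and Yorke \cite{NY} and Kolyada \cite{Ko} found families with negative Schwarzian derivative in which bifurcations are reversed, for instance by period halving; further examples are due to Zdunik \cite{Zd} and Bruin \cite{Br}. A long-standing conjecture, often associated with Nusse and Yorke, asserts that $h(f_a)$ is monotone when $f$ is symmetric, concave, and has negative Schwarzian derivative (see the introduction of \cite{BvS}). The monotonicity question is also open for maps with different critical exponents on the two sides of the turning point \cite{LSvS,KvS}.

Note that the monotonicity theorems above concern special families. For a general map as in the conjecture, the closest earlier result we know of is the persistence of odd periods, which to our knowledge goes back to Matsumoto \cite{Ma}; see also the work of Blokh and Snider \cite{BS} on over-rotation numbers. It says nothing about the period doubling cascade. In particular, it leaves open whether chaos, once it has appeared, can disappear again, and whether the cascade accumulates on one Feigenbaum parameter or on a whole interval of them.

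We answer these questions, and prove monotonicity of the full set of periods. Neither symmetry nor any condition at the turning point is needed. The method is to compare the slopes of two maps at points with the same {\it image}. We show that this comparison, together with concavity, survives period doubling renormalization, and that the logarithmic gap between the slopes doubles at each step.

We now state the results. Recall that the Schwarzian derivative is $Sf=f'''/f'-\frac32(f''/f')^2$.

\begin{definition}
The class $\cS$ consists of continuous concave maps $f\colon[0,1]\to[0,1]$ with $f(0)=f(1)=0$ and $f(c)=1$ for some $c\in(0,1)$, such that on $[0,c)\cup(c,1]$ the map $f$ is $C^3$-smooth, $f'\ne0$, and $Sf\le 0$.
\end{definition}

Thus the turning point may be a corner, a flat critical point, or a power law with different exponents on the two sides. Up to an affine conjugacy, the families $af$, $f\in\cS$, include the asymmetric families of Kozlovski and van Strien \cite{KvS}.

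\begin{theorem}\label{th-periods}
If $f\in\cS$ and $0<a<b\le1$, then $\Per(f_a)\subset\Per(f_b)$.
\end{theorem}

The next theorem describes the onset of chaos.

\begin{theorem}\label{th-onset}
For each $f\in\cS$ there exists $a_\infty\in(0,1)$ such that the following holds.
\begin{enumerate}
\item For $a<a_\infty$, the set $\Per(f_a)$ is finite.
\item For $a\le a_\infty$ we have $h(f_a)=0$, and for $a>a_\infty$ we have
$$h(f_a)\ge\frac12\log\frac a{a_\infty}.$$
\item The parameters $a_n=\inf\{a\mid 2^{n+1}\in\Per(f_a)\}$, $n\ge0$, satisfy
$$0\le\log\frac{a_\infty}{a_n}\le\frac{\log2}{2^n}.$$
\end{enumerate}
In particular, $a_\infty$ is the only parameter at which the set of periods can be $\{1,2,4,8,\dots\}$.
\end{theorem}

\begin{remark}
The constants do not depend on $f$. For the symmetric tent map, $h(f_a)=\log(a/a_\infty)$ when $a>a_\infty$, so the bound in (2) is optimal up to a factor of $2$. The base $2$ in (3) cannot be increased, since the Feigenbaum constant of $1-a|x|^{\ell}$ tends to $2$ as $\ell\to1$, see \cite{CEL}.
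\end{remark}

We do not prove that the entropy is monotone, so the conjecture quoted above remains open. What we can show is that the entropy never drops by more than a sixth of its value.

\begin{theorem}\label{th-entropy}
If $f\in\cS$ and $0<a<b\le1$, then $h(f_b)\ge\frac56\,h(f_a)$.
\end{theorem}

Our arguments also apply to additive families.

\begin{corollary}\label{cor-additive}
Let $F\colon\bbR\to\bbR$ be a concave function which tends to $-\infty$ at $\pm\infty$ and has its maximum at $c$. Suppose that away from $c$ it is $C^3$-smooth with $F'\neq0$ and $SF\le0$, and that $F''<0$ to the left of $c$. Then every period $n\ge2$ of $F+t$ is a period of $F+t'$ for all $t'>t$.
\end{corollary}

This covers $-|x|^{\ell_\pm}+t$ with exponents $\ell_->1$ on the left and $\ell_+\ge1$ on the right. In logarithmic coordinates, it also covers the population models $x\mapsto ax/(1+x)^\beta$ and $x\mapsto ax/(1+x^\beta)$ with any real $\beta>1$.

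The paper is arranged as follows. In \S~\ref{sec-pairs} we introduce the space of pairs of inverse branches and the order on it. In \S~\ref{sec-ren} we show that renormalization preserves both the space and the order; this is the key step. Section~\ref{sec-odd} deals with odd periods. In \S~\ref{sec-compare} we prove a general comparison theorem and derive Theorems~\ref{th-periods} and \ref{th-entropy} and Corollary~\ref{cor-additive}. Finally, \S~\ref{sec-onset} contains the proof of Theorem~\ref{th-onset}.

\section{Pairs of inverse branches}
\label{sec-pairs}

\subsection{Space of pairs}
It is convenient to place the critical value at $0$, so that our maps have a minimum rather than a maximum.

\begin{definition}\label{def-pair}
A {\it pair} $g=(g_0,g_1)$ consists of continuous maps $g_0,g_1\colon[0,1]\to\bbR$ which are $C^3$-smooth on $(0,1]$ and have the following properties:
\begin{enumerate}
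\item[(a)] $g_0(0)=g_1(0)$, $g_1(1)=1$, and $g_0'<0<g_1'$;
\item[(b)] $|g_0'|$ and $|g_1'|$ are non-increasing;
\item[(c)] $Sg_0\ge0$ and $Sg_1\ge0$.
\end{enumerate}
We set $\zeta=g_0(0)<1$, and define $T\colon[g_0(1),1]\to[0,1]$ by $T\circ g_i=\mathrm{id}$.
\end{definition}

The map $T$ is convex, it has its minimum at $\zeta$ with $T(\zeta)=0$, and it fixes $1$. If $\zeta>0$, then $g_0$ has a unique fixed point $\alpha\in(0,\zeta)$.

For a $C^3$-smooth map $G$ with $G'\ne0$, the function $p=|G'|^{-1/2}$ satisfies $p''=-\frac12\,p\cdot SG$. Thus (b) and (c) together say that $|g_i'|^{-1/2}$ is non-decreasing and concave. Recall also that the condition $SG\ge0$ is preserved under composition.

Let $\Per^*(g)$ be the set of least periods of the periodic points of $T$ other than $1$. All periodic points lie in $[0,1]$.

We call a pair {\it full} if $g_0(1)\ge0$. If $g$ is not full, then $T$ is a unimodal self-map of $[g_0(1),1]$, and we set $h(g)=h(T)$. If $g$ is full, then both $g_i$ map $[0,1]$ into itself, so $T$ has a horseshoe, and we set $h(g)=\log2$. In all cases $h(g)\le\log 2$.

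For a full pair we have $\Per^*(g)=\bbN$. Indeed, $\zeta$ is not periodic, because $T(0)$ is either undefined or equal to $1$. So a fixed point of $g_0\circ g_1^{n-1}$ has least period $n$.

\subsection{The order}
Objects associated with a second pair $\hat g$ will carry a hat.

\begin{definition}
For $\eps\ge0$, we write $g\preceq_\eps\hat g$ if
$$|\hat g_i'(y)|\le e^{-\eps}|g_i'(y)|\quad\text{for all }y\in(0,1],\ i=0,1.$$
We abbreviate $\preceq_0$ to $\preceq$.
\end{definition}

\begin{lemma}\label{lem-order}
Let $g\preceq\hat g$. Then $\hat g_0\ge g_0$ and $\hat g_1\ge g_1$. In particular, $\hat\zeta\ge\zeta$, and if $g$ is full then so is $\hat g$. If $\zeta>0$, then $\hat\alpha\ge\alpha$.
\end{lemma}
\begin{proof}
The first claim follows from the formulas
$$g_1(y)=1-\int_y^1 g_1',\qquad g_0(y)=1-\int_0^1g_1'-\int_0^y|g_0'|.$$
For the last one, note that $\hat g_0$ is decreasing and $\hat g_0(\alpha)\ge\alpha$.
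\end{proof}

Now let $f\in\cS$, and let $f_0^{-1}$ and $f_1^{-1}$ be the inverse branches of $f$ with values in $[c,1]$ and $[0,c]$ respectively. Set
$$g^a_i(y)=1-\frac1a f_i^{-1}(1-y).$$
This is a pair: (b) follows from the concavity of $f$, and (c) from $Sf\le0$. The corresponding map $T$ is conjugate to $f_a$ by $x=a(1-z)$. Hence
$$\Per(f_a)=\{1\}\cup\Per^*(g^a),\qquad h(f_a)=h(g^a).$$
Since the derivatives of $g^a_i$ are proportional to $1/a$, we have
\begin{equation}\label{eq-family}
g^a\preceq_{\log(b/a)}g^b\quad\text{for }a<b.
\end{equation}

\subsection{Classical results}
We will use Sharkovskii's theorem in the following form. A continuous interval map with a period $n\ge2$ has period $2$. If it has an odd period $m\ge3$, then it has all odd periods $n\ge m$. If it has a period which is not a power of $2$, then all powers of $2$ are periods.

We will also use two theorems of Misiurewicz \cite{Mi}. A continuous interval map has positive entropy if and only if it has a period which is not a power of $2$, and the entropy is lower semicontinuous in the $C^0$ topology. Proofs of all these results can be found in \cite{ALM}.

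\section{Renormalization in the space of pairs}
\label{sec-ren}

\subsection{Construction of the operator}

\begin{definition}
A pair $g$ is {\it renormalizable} if $\zeta>0$ and $|g_0'(\alpha)|\le1$. In this case we set
$$G_0=g_0\circ g_1,\qquad G_1=g_0\circ g_0\qquad\text{on }[0,\alpha],$$
and define $\cR g$ by $(\cR g)_i(y)=G_i(\alpha y)/\alpha$.
\end{definition}

The maps $G_i$ are inverse branches of $T^2$. Unlike the usual definition, ours does not require $[0,\alpha]$ to be invariant under $T^2$.

The branch $G_1$ is a composition of two decreasing maps, so its derivative is the product of a non-increasing factor and a non-decreasing one. The next lemma shows that the first factor wins. A sign condition of this kind, for the inverse branches of $|x|^\ell+c$ at close returns, is central to \cite{Sm}. We only need it for $G_1$, where it follows from the concavity of $(G_1')^{-1/2}$, as in Singer's minimum principle \cite{Si}.

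\begin{lemma}\label{lem-closed}
If $g$ is renormalizable, then $\cR g$ is a pair.
\end{lemma}
\begin{proof}
Both $g_0$ and $g_1$ map $[0,\alpha]$ into $[\alpha,1]$. So the maps $G_i$ are continuous on $[0,\alpha]$ and $C^3$-smooth on $(0,\alpha]$. We have $G_0(0)=G_1(0)=g_0(\zeta)$, $G_1(\alpha)=\alpha$, $G_0'<0<G_1'$, and $SG_i\ge0$. It remains to check (b).

The function $|G_0'|=|g_0'\circ g_1|\cdot g_1'$ is a product of two positive non-increasing functions. As for $G_1$, set $p=|g_0'|^{-1/2}$ and
$$P=(G_1')^{-1/2}=p\cdot(p\circ g_0).$$
Since $g_0(\alpha)=\alpha$,
\begin{equation}\label{eq-P}
P'(\alpha)=p(\alpha)\,p'(\alpha)\,\bigl(1-|g_0'(\alpha)|\bigr).
\end{equation}
This is non-negative, because $p'\ge0$ and $|g_0'(\alpha)|\le1$. But $P$ is concave, so $P'\ge0$ on all of $(0,\alpha]$. Thus $G_1'$ is non-increasing.
\end{proof}

\begin{proposition}\label{prop-double}
Let $g\preceq_\eps\hat g$, and let $g$ be renormalizable. Then $\hat g$ is renormalizable, and
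$$\cR g\preceq_{2\eps}\cR\hat g.$$
\end{proposition}
\begin{proof}
By Lemma~\ref{lem-order}, $\hat\zeta>0$ and $\hat\alpha\ge\alpha$. Therefore
\begin{equation}\label{eq-mult}
|\hat g_0'(\hat\alpha)|\le|\hat g_0'(\alpha)|\le e^{-\eps}|g_0'(\alpha)|\le1,
\end{equation}
and $\hat g$ is renormalizable.

Let $y\in(0,1]$ and $u=\alpha y$. Lemma~\ref{lem-closed}, applied to $\hat g$, shows that $|\hat G_j'|$ is non-increasing on $(0,\hat\alpha]$ for $j=0,1$. Write $i=1-j$, so that $G_j=g_0\circ g_i$. Using $\hat\alpha y\ge u$, and then $\hat g_i(u)\ge g_i(u)>0$, we get
\begin{align*}
|(\cR\hat g)_j'(y)|=|\hat G_j'(\hat\alpha y)|&\le|\hat G_j'(u)|=|\hat g_0'(\hat g_i(u))|\cdot|\hat g_i'(u)|\\
&\le|\hat g_0'(g_i(u))|\cdot|\hat g_i'(u)|\\
&\le e^{-2\eps}|G_j'(u)|=e^{-2\eps}|(\cR g)_j'(y)|.\qedhere
\end{align*}
\end{proof}

\begin{remark}
Suppose that $\cR^ng^a$ is defined and has $\zeta>0$. Its fixed point $\alpha$ corresponds to the orientation-reversing cycle of period $2^n$ in the cascade of $f_a$; let $-\mu_n(a)$ be the multiplier of this cycle. The first two inequalities in \eqref{eq-mult} only use $\zeta>0$. Together with Proposition~\ref{prop-double}, they give
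$$\mu_n(b)\ge(b/a)^{2^n}\mu_n(a)\quad\text{for }b>a.$$
So a cycle of the cascade which has lost its stability never regains it: there is no period halving along the cascade.
\end{remark}

\subsection{Dynamics of renormalized pairs}

\begin{lemma}\label{lem-two}
If $2\in\Per^*(g)$, then $g$ is renormalizable. If $g$ is full, then $g$ is renormalizable and $\cR g$ is full.
\end{lemma}
\begin{proof}
Let $x<x'$ be a cycle of period $2$. The map $T$ is not increasing on $[x,x']$, so $0\le x<\zeta$ and $x=g_0(x')$. It follows that $x<\alpha<x'$.

Set $u=g_0(x)$. Since $x'$ is equal to $g_0(x)$ or $g_1(x)$, we have $\alpha<u\le x'$. Hence $g_0(u)\ge x\ge0$. So $G=g_0\circ g_0$ is continuous on $[\alpha,u]$, is $C^3$-smooth on $[\alpha,u)$, and satisfies $G(u)\le g_0(x)=u$.

Suppose that $|g_0'(\alpha)|>1$. By the computation \eqref{eq-P}, the concave function $(G')^{-1/2}$ has a non-positive derivative at $\alpha$. Thus $G'\ge G'(\alpha)>1$ on $[\alpha,u)$. Since $G(\alpha)=\alpha$, this gives $G(u)>u$, a contradiction.

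A full pair has period $2$, so it is renormalizable. Moreover, $G_0(\alpha)\ge g_0(1)\ge0$.
\end{proof}

\begin{lemma}\label{lem-dyn}
Suppose that $g$ is renormalizable and not full.
\begin{enumerate}
\item If $n\in\Per^*(\cR g)$, then $2n\in\Per^*(g)$. Also, $h(g)\ge\frac12h(\cR g)$.
\item If $\cR g$ is not full, then every element of $\Per^*(g)$ other than $1$ has the form $2n$ with $n\in\Per^*(\cR g)$, and $h(g)=\frac12h(\cR g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to rescaling, the map associated with $\cR g$ is $T^2$. An element $n\in\Per^*(\cR g)$ gives a cycle of $T^2$ of period $n$ in $[0,\alpha)$. Its image under $T$ lies to the right of $\alpha$, so the period under $T$ is $2n$. If $\cR g$ is full, then $T^2$ has a horseshoe in $[0,\alpha]$, and $h(g)\ge\frac12\log2$.

Now suppose that $\cR g$ is not full. Then $g_0(g_1(\alpha))<0$, that is, $T(0)<g_1(\alpha)$. Set $J=[0,\alpha]$ and $J'=[\alpha,g_1(\alpha)]$. We have $T(J)\subset J'$ and $T(J')=J$.

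By convexity, $T(z)<z$ on $[\zeta,1)$. So the orbit of a point of $(g_1(\alpha),1)$ decreases until it enters $J'$. Negative points have no preimages. Thus the non-wandering set of $T$ is contained in $J\cup J'\cup\{1\}$. This implies (2), and the remaining case of (1).
\end{proof}

\section{Persistence of odd periods}
\label{sec-odd}

This section uses convexity only, and we do not claim that its idea is new; compare \cite{Ma,BS}. We give the proof because it has to be applied to renormalized pairs.

To a point $z$ in the domain of $T$ we assign the symbol $R$ if $z\le\zeta$, and the symbol $L$ if $z>\zeta$. These are the usual symbols for the decreasing and the increasing lap. For $j,k\ge1$, let $I_{j,k}$ be the periodic sequence $(L^jR^{2k})^\infty$.

\begin{lemma}\label{lem-persist}
Let $g\preceq\hat g$. If $T$ has an orbit in $[0,1]$ with itinerary $I_{j,k}$, then $\hat T$ has a periodic point of least period $j+2k$ with the same itinerary.
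\end{lemma}
\begin{proof}
\textbf{Step 1. Matching the fixed points.}
The orbit visits both laps and does not stay at $0$, so $T$ is not increasing on $[0,1]$, and $\zeta>0$. Set $s=\alpha/\hat\alpha\in(\alpha,1]$, and rescale $\hat g$ to
$$\tilde g_i(y)=s\,\hat g_i(y/s),\qquad y\in[0,s].$$
By (b), $|\tilde g_i'(y)|\le|\hat g_i'(y)|\le|g_i'(y)|$. Since $\tilde g_0(\alpha)=\alpha=g_0(\alpha)$, we obtain
\begin{equation}\label{eq-g0}
\tilde g_0\le g_0\ \text{ on }[0,\alpha],\qquad\tilde g_0\ge g_0\ \text{ on }[\alpha,s].
\end{equation}
In particular $\tilde g_1(0)=\tilde g_0(0)\le g_1(0)$, and so
\begin{equation}\label{eq-g1}
\tilde g_1\le g_1\ \text{ on }[0,s].
\end{equation}

\noindent\textbf{Step 2. Pulling back by one block.}
Let $y\in[\alpha,1]$ and $\alpha\le y'\le\min(y,s)$. By \eqref{eq-g1},
$$\alpha\le\tilde g_1(y')\le\min(g_1(y),s).$$
If $g_0(y)\ge0$, then \eqref{eq-g0} gives $0\le g_0(y)\le\tilde g_0(y')\le\alpha$. Applying \eqref{eq-g0} once more, we see that $\tilde g_0^2(y')$ is defined and
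$$\alpha\le\tilde g_0^2(y')\le\min(g_0^2(y),s).$$

\noindent\textbf{Step 3. The periodic point.}
Set $\Gamma=g_1^j\circ g_0^{2k}$ and $\tilde\Gamma=\tilde g_1^j\circ\tilde g_0^{2k}$. The given orbit provides points $y_n>\zeta$ with $y_n=\Gamma(y_{n+1})$, such that all intermediate points lie in $[0,1]$.

By Step 2, the iterates $\tilde\Gamma^n(\alpha)$ are defined and lie in $[\alpha,\min(y_0,s)]$. They form a non-decreasing sequence, since $\tilde\Gamma$ is increasing and $\tilde\Gamma(\alpha)\ge\alpha$. The domain of $\tilde\Gamma$ is closed, so the limit is a fixed point of $\tilde\Gamma$.

Along its orbit, $\tilde g_1$ is only applied to points of $[\alpha,s]$, so the images lie strictly to the right of the turning point. Hence the itinerary is $I_{j,k}$, and the least period is $j+2k$.
\end{proof}

We recall \v Stefan's theorem \cite{St}. Let $m$ be the smallest odd period greater than $1$ of a continuous interval map. Then the map has a cycle $x_0\mapsto x_1\mapsto\dots\mapsto x_{m-1}\mapsto x_0$ ordered as
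\begin{equation}\label{eq-stefan}
x_{m-2}<\dots<x_3<x_1<x_0<x_2<\dots<x_{m-3}<x_{m-1},
\end{equation}
or in the opposite way.

\begin{proposition}\label{prop-odd}
Suppose that $g\preceq\hat g$ and that neither pair is full. Then every odd $n\ge3$ in $\Per^*(g)$ belongs to $\Per^*(\hat g)$.
\end{proposition}
\begin{proof}
Let $m=2k+1\le n$ be the smallest odd period of $T$ greater than $1$. Since $T$ has no interior maximum, its \v Stefan cycle is ordered as in \eqref{eq-stefan}.

The point $x_{m-3}$ has the smallest image in the cycle. So all points of the cycle to its left are smaller than $\zeta$, while $y=x_{m-1}$ is greater than $\zeta$. The point $x_{m-3}$ itself may be on either lap; in both cases $x_{m-3}\ge g_0(x_{m-2})$.

The map $g_0^2$ is defined and increasing on $[0,y]$, and it sends $[\alpha,y]$ into itself. We have $g_0^2(y)\le x_{m-3}$, and $g_0^2(x_{2i})=x_{2i-2}$ for $0<2i\le m-3$. Hence $g_0^{2k}(y)\le x_0$, and
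$$g_1\circ g_0^{2k}(y)\le g_1(x_0)=y.$$
So $g_1\circ g_0^{2k}$ maps $[\alpha,y]$ into itself. Its fixed point has itinerary $I_{1,k}$. By Lemma~\ref{lem-persist}, $\hat T$ has period $m$, and by Sharkovskii's theorem it has period $n$.
\end{proof}

\section{General comparison theorem and proofs of Theorems~\ref{th-periods} and \ref{th-entropy}}
\label{sec-compare}

\begin{theorem}\label{th-compare}
If $g\preceq\hat g$, then $\Per^*(g)\subset\Per^*(\hat g)$ and $h(\hat g)\ge\frac56h(g)$.
\end{theorem}

In view of \eqref{eq-family}, this implies Theorems~\ref{th-periods} and \ref{th-entropy}.

\subsection{Periods}
We show by induction on $n$, for all $g\preceq\hat g$ at once, that $n\in\Per^*(g)$ implies $n\in\Per^*(\hat g)$. This is clear if $\hat g$ is full. So by Lemma~\ref{lem-order} we may assume that neither pair is full.

Let $n=1$. If $\hat\zeta\ge0$, then $\hat g_0$ has a fixed point in $[0,\hat\zeta]$. Otherwise $\zeta\le\hat\zeta<0$, so the given fixed point $y\in(0,1)$ is fixed by $g_1$. Then $\hat g_1(y)\ge y$ and $\hat g_1(0)<0$, and $\hat g_1$ has a fixed point in $(0,y]$.

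For odd $n\ge3$, the claim is Proposition~\ref{prop-odd}.

Let $n=2m$. Then $T$ has period $2$, and $g$ is renormalizable by Lemma~\ref{lem-two}. We have $m\in\Per^*(\cR g)$, either because $\cR g$ is full or by Lemma~\ref{lem-dyn}(2). By Proposition~\ref{prop-double}, $\cR g\preceq\cR\hat g$. The inductive hypothesis gives $m\in\Per^*(\cR\hat g)$, and Lemma~\ref{lem-dyn}(1) gives $n\in\Per^*(\hat g)$.

\subsection{Entropy}
We need the following standard consequence of kneading theory \cite{MT,CE}. Let $I$ be a periodic sequence of symbols $L,R$ which is maximal among its shifts in the kneading order. Let $\theta_n=\pm1$ according to whether the number of $R$'s among the first $n$ symbols is even or odd. Suppose that $D_I(t)=\sum_{n\ge0}\theta_nt^n$ has a zero in $(0,1)$, and let $1/\lambda$ be the smallest one. Then for a unimodal map:
\begin{itemize}
\item if it has a periodic point with itinerary $I$, its entropy is at least $\log\lambda$;
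\item if its entropy exceeds $\log\lambda$, it has a point with itinerary $I$.
\end{itemize}

The maximal shift of $I_{j,k}$ is $I=(RL^jR^{2k-1})^\infty$, and
$$(1+t)(1-t^{j+2k})D_I(t)=1-2t^2-\dots-2t^{j+1}-t^{j+2k}.$$
Let $1/\lambda_{j,k}$ be the unique positive zero of the right-hand side, and set
$$\cL=\bigl\{2^{-n}\log\lambda\ \big|\ n\ge0,\ \ \lambda=2\text{ or }\lambda=\lambda_{j,k}\text{ for some }j,k\ge1\bigr\}.$$

\begin{lemma}\label{lem-levels}
If $g\preceq\hat g$, $l\in\cL$, and $h(g)>l$, then $h(\hat g)\ge l$.
\end{lemma}
\begin{proof}
Write $l=2^{-n}\log\lambda$; note that $1<\lambda\le2$. We use induction on $n$. As before, we may assume that neither pair is full.

Let $n=0$. Then $\lambda=\lambda_{j,k}$ for some $j,k$, because $h(g)\le\log2$. The map $T$ has a point with itinerary $I_{j,k}$, and after $j+2k$ iterates its orbit lies in $[0,1]$. By Lemma~\ref{lem-persist}, $\hat T$ has a periodic point with this itinerary. So $h(\hat g)\ge l$.

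Let $n\ge1$. Since $h(g)>0$, the map $T$ has period $2$. So both pairs are renormalizable, and $\cR g\preceq\cR\hat g$. If $\cR g$ is full, then so is $\cR\hat g$, and $h(\hat g)\ge\frac12\log2\ge l$. Otherwise $h(\cR g)=2h(g)>2l$ by Lemma~\ref{lem-dyn}(2). By induction $h(\cR\hat g)\ge2l$, and Lemma~\ref{lem-dyn}(1) gives $h(\hat g)\ge l$.
\end{proof}

The set $\cL$ contains the logarithms of the following numbers:
$$
\begin{array}{c|cccccc}
\lambda&\sqrt2&\lambda_{1,2}&\lambda_{1,1}&\lambda_{2,3}&\lambda_{2,1}&2\\ \hline
\text{value}&1.4142&1.5129&1.6180&1.7769&1.8393&2\\
\log\lambda&0.3466&0.4140&0.4812&0.5749&0.6094&0.6931
\end{array}
$$
Each entry of the last row, divided by the next one, exceeds $0.836>5/6$. Since $\cL$ is invariant under division by $2$, for every $\eta\in(0,\log2]$ there exists $l\in\cL$ with $\frac56\eta\le l<\eta$. Lemma~\ref{lem-levels} now gives $h(\hat g)\ge\frac56h(g)$, and the proof of Theorem~\ref{th-compare} is complete.

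\begin{remark}
The obstacle to proving monotonicity of the entropy in this way is that Lemma~\ref{lem-closed} is special to period doubling. Suppose that $g_0$ is affine and $g_1$ is strictly concave. Then the inverse branch $g_0\circ g_1\circ g_0$, which occurs in renormalization of period $3$, has an increasing derivative and violates (b).
\end{remark}

\subsection{Additive families}

\begin{proof}[Proof of Corollary~\ref{cor-additive}]
In the coordinate $z=F(c)+t-x$, the map $F+t$ becomes a convex map $T_t$ with minimal value $0$. Its inverse branches have the form $t+\gamma_i(y)$, $y\in[0,\infty)$, where $\gamma_0,\gamma_1$ do not depend on $t$. Let $t<t'$, and let $T_t$ have a period $n\ge2$. Then the turning points of both $T_t$ and $T_{t'}$ are positive.

The largest point of a cycle of period at least $2$ is the image of a point of the decreasing lap. Hence all such cycles of $T_t$ and $T_{t'}$ lie in $[0,Y]$, where $Y=T_{t'}(0)\ge T_t(0)$. We may therefore change $\gamma_1$ to the right of $Y$ without affecting them.

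The function $p=(\gamma_1')^{-1/2}$ is concave, and $p'(Y)>0$ since $F''<0$. Continue it from $(0,Y]$ to a $C^2$-smooth concave function on $(0,\infty)$ with $p'\ge p'(Y)/2$. The new branch $\gamma_1$ is concave and bounded. So $t+\gamma_1$ has a unique fixed point $s(t)>0$, and $s(t')>s(t)$. There are no periodic points of $T_t$ to the right of $s(t)$.

Rescaling $[0,s(t)]$ to $[0,1]$, we obtain a pair $g^t$ with
$$|(g^t_i)'(y)|=|\gamma_i'(s(t)y)|.$$
Define $g^{t'}$ in the same way. Since $|\gamma_i'|$ is non-increasing, $g^t\preceq g^{t'}$, and Theorem~\ref{th-compare} applies.
\end{proof}

Both population models mentioned in the introduction are conjugate to $F+t$ with $F(u)=u-\beta\log(1+e^u)$, where $t=\log a$ and $t=\beta\log a$ respectively. Writing $\sigma=e^u/(1+e^u)$, we have $F''=-\beta\sigma(1-\sigma)<0$ and
$$3(F'')^2-2F'F'''=\beta\sigma(1-\sigma)\bigl(\beta\sigma^2+(\beta-4)\sigma+2\bigr).$$
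For $\beta>1$ the last factor exceeds $(1-\sigma)(2-\sigma)>0$. So $SF<0$, as required.

\section{Uniqueness of the transition to chaos}
\label{sec-onset}

Until now we have only used the order $\preceq$. In this section we use the fact that the gap $\eps$ doubles under renormalization.

\begin{lemma}\label{lem-window}
Suppose that $\cR^ng^a$ is defined and renormalizable, and let $2^{1/2^n}a\le b\le1$. Then the pair $\hat g=\cR^ng^b$ is defined and satisfies $\hat g_0(1)>0$. In particular, it is full, and $h(f_b)\ge2^{-n}\log2$.
\end{lemma}
\begin{proof}
Set $g=\cR^ng^a$. By \eqref{eq-family} and Proposition~\ref{prop-double}, $\hat g$ is defined and $g\preceq_{\log2}\hat g$.

Since $g$ is renormalizable, $|g_0'|\le1$ on $[\alpha,1]$. Hence $g_0(1)\ge\alpha-(1-\alpha)$, and
$$\int_0^1\bigl(|g_0'|+g_1'\bigr)=1-g_0(1)\le2(1-\alpha)<2.$$
The corresponding integral for $\hat g$ is at most half as large, so $1-\hat g_0(1)<1$.

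Let $j\le n$ be the smallest index for which $\cR^jg^b$ is full. Applying Lemma~\ref{lem-dyn}(1) $j$ times, we get $h(f_b)\ge2^{-j}\log2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-onset}]
Let $A$ be the set of $a\in(0,1]$ for which $\cR^ng^a$ is defined for all $n$. The pair $g^1$ is full, so $1\in A$ by Lemma~\ref{lem-two}. By Proposition~\ref{prop-double}, if $a\in A$ then $[a,1]\subset A$. Set $a_\infty=\inf A$. A renormalizable pair $g^a$ has $\zeta=1-c/a>0$, so $a_\infty\ge c>0$.

\noindent\textbf{Step 1. Parameters below $a_\infty$.}
Let $a<a_\infty$. Then $\cR^ng^a$ is defined but not renormalizable for some $n$. By Lemma~\ref{lem-two}, none of the pairs $\cR^jg^a$, $j\le n$, is full, and $\cR^ng^a$ does not have period $2$. So this last pair has no period other than $1$. Lemma~\ref{lem-dyn}(2) now gives
$$\Per(f_a)\subset\{1,2,\dots,2^n\}\cap\{2^j\mid j\ge0\}.$$
This proves (1), and shows that $h(f_a)=0$. By lower semicontinuity of the entropy, $h(f_{a_\infty})=0$. Since $h(f_1)=\log2$, we also get $a_\infty<1$.

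\noindent\textbf{Step 2. Parameters above $a_\infty$.}
Let $b>a_\infty$ and $\Delta=\log(b/a_\infty)$. Take the smallest $n\ge0$ with $2^{-n}\log2<\Delta$. Then there exists $a\in A$ with $2^{1/2^n}a\le b$, and Lemma~\ref{lem-window} applies.

The case $n=0$ is impossible, because $g^b_0(1)=1-1/b\le0$. So $2^{-n+1}\log2\ge\Delta$ by the choice of $n$, and
$$h(f_b)\ge2^{-n}\log2\ge\Delta/2.$$
This completes the proof of (2).

\noindent\textbf{Step 3. The rate of convergence.}
For $a>a_\infty$ the entropy is positive, so all powers of $2$ are periods. Thus $a_n\le a_\infty$.

Let $a_n<a\le1$. By Theorem~\ref{th-periods}, $2^{n+1}\in\Per^*(g^a)$. Repeated application of Lemmas~\ref{lem-two} and \ref{lem-dyn}(2) shows that $\cR^ng^a$ is defined and has period $2$, so it is renormalizable.

Set $b=2^{1/2^n}a$. If $b\le1$, then $\cR^ng^b$ is full by Lemma~\ref{lem-window}, and $b\in A$ by Lemma~\ref{lem-two}. So $a_\infty\le b$, and this is trivially true for $b>1$ as well. Letting $a\to a_n$, we obtain (3).

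Finally, $\Per(f_a)$ is finite for $a<a_\infty$, and for $a>a_\infty$ it contains a number which is not a power of $2$. This proves the last assertion of the theorem.
\end{proof}

\end{document}
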